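\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Weyl}{Weyl}

\newcommand \<{\langle}
\newcommand \ra{\rangle}
\newcommand \al{\alpha}
\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \g{\mathfrak{g}}
\newcommand \h{\mathfrak{h}}
\newcommand \m{\mathfrak{m}}
\newcommand \so{\mathfrak{so}}
\newcommand \cE{\mathcal{E}}
\newcommand \cM{\mathcal{M}}
\newcommand \cR{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

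\title{A polynomial gap theorem for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the Gap Theorem of B\"ohm, Lafuente and Simon, the curvature tensor of an $n$-dimensional Riemannian homogeneous
space satisfies $\|R\| \le C(n) \|\ric\|$. Their compactness argument gives no estimate for the constant. They left open
the size of the gap and posed the problem of finding an algebraic proof. We prove algebraically that $C(n)$ grows at most
polynomially, so that the optimal gap between the norms of the curvature tensor and the Weyl tensor lies between two
negative powers of $n$. The proof traces the Ricci operator against a positive operator, which
we construct by a variational argument on an arbitrary transitive Lie algebra of Killing fields. As an application, we
obtain curvature estimates with polynomial constants for homogeneous Ricci flows.
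\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

On a general Riemannian manifold of dimension $n \ge 4$, the Ricci tensor gives no bound for the full curvature tensor
$R$. Homogeneous spaces behave differently. Alekseevskii and Kimel'fel'd \cite{AK} deduced from the Cheeger--Gromoll
splitting theorem that on such a space $\ric = 0$ forces $R=0$.

A uniform version of this fact is the \emph{Gap Theorem} of B\"ohm, Lafuente and Simon \cite[Theorem~4]{BLS}: there is
$\ve(n) > 0$ such that
\begin{equation}\label{eq:gap}
    \|\Weyl\| \le (1-\ve(n)) \, \|R\|
\end{equation}
on every $n$-dimensional homogeneous space. Equivalently, $\|R\| \le C(n) \|\ric\|$. This inequality is the source of the
uniform Type~I and Type~III estimates for homogeneous Ricci flows in \cite{BLS}. It is proved by contradiction, using
$W^{2,p}$-convergence in harmonic coordinates and the local version of the theorem of \cite{AK} due to Spiro \cite{Spi}.
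The proof therefore gives no value for $\ve(n)$. From now on, $\ve(n)$ denotes the largest constant for which
\eqref{eq:gap} holds. The authors of \cite{BLS} show that it tends to zero, and leave two questions open, the second of
which they state as a Problem:

\begin{enumerate} [(A)]
  \item \label{q:A}
  How large is the optimal gap $\ve(n)$?
  \item \label{q:B}
  Is there an algebraic proof of the Gap Theorem?
\end{enumerate}

They point out that no algebraic proof was known even for the theorem of \cite{AK}. Algebraic arguments are available for
special classes, such as nilpotent and solvable groups \cite{Mil, DM} and compact homogeneous spaces \cite{Boh}. Geometric
invariant theory gives sharp lower bounds for the norm of the modified Ricci tensor in terms of its trace \cite{Lau, BL}.
These do not control $R$. One difficulty is that the structural constants can be arbitrarily large while the curvature
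stays bounded; this is the \emph{algebraic collapse} of \cite{BL}. We know of no earlier estimate for $C(n)$ valid on all
homogeneous spaces.

We answer question~\eqref{q:B} and, for question~\eqref{q:A}, show that the decay of $\ve(n)$ is polynomial. All the norms
of tensors and operators in this paper are Hilbert--Schmidt norms.

\begin{theorem} \label{t:main}
There is an absolute constant $C$ such that every locally homogeneous Riemannian manifold of dimension $n \ge 2$ satisfies
\begin{equation*}
    \|R\| \le n^C \, \|\ric\|.
\end{equation*}
\end{theorem}

The proof takes place in the Lie algebra $\g$ of Killing fields. It uses linear algebra, the Jacobi identity, and the fact
that a nonnegative smooth function on a cone of inner products has almost critical points.

The method has some resemblance to Nikolayevsky's work on the pre-Einstein derivation \cite{Nik}. On a metric nilpotent Lie algebra,
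a diagonal operator $\phi$ satisfies
\begin{equation}\label{eq:nil}
    \Tr (\ric \, \phi) = \frac14 \sum\nolimits_{i,j,k} (\phi_i - \phi_j - \phi_k) (c_{jk}^i)^2 .
\end{equation}
In \cite{Nik}, this trace identity singles out a canonical derivation. The distinguished inner product is then found by
minimizing the norm of the Lie bracket, which on diagonal matrices is a question about the convex geometry of the weights
in \eqref{eq:nil}. A general algebra $\g$ has no useful symmetric derivation.
We first minimize a norm of the bracket over an \emph{auxiliary} inner product $Q$ on $\g$, and show that an approximate
minimizer is almost $\ad$-invariant. From the eigenvalues of the metric relative to $Q$ we then build a positive operator
$\phi$. It is not a derivation, but the analogue of \eqref{eq:nil} for it is, up to small errors, a sum of nonnegative
terms which control the curvature. A naive choice of $\phi$ gives an exponential bound. A finer one, with logarithmic
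eigenvalues, gives Theorem~\ref{t:main}.

As a first application, we bound the optimal gap from both sides.

\begin{theorem} \label{t:gap}
There is an absolute constant $C$ such that $n^{-C} \le \ve(n) \le \frac{2}{n-2}$ for all $n \ge 4$.
\end{theorem}

The second application is a polynomial form of \cite[Theorem~1]{BLS}.

\begin{theorem} \label{t:flow}
There is an absolute constant $C$ such that every homogeneous Ricci flow $g(t)$, $t \in [a,b]$, of dimension $n \ge 2$
satisfies
\begin{equation*}
    \|R(g(b))\| \le n^C \max \bigl\{ (b-a)^{-1}, \; \scal(g(b)) - \scal(g(a)) \bigr\}.
\end{equation*}
If the flow is defined for all $t>0$, then $\|R(g(t))\| \le n^C/t$.
\end{theorem}

\begin{remark}
The exponent $C$ can be computed from the proof, but we do not find its best value. In particular, we do not know whether
the factor $n^C$ in Theorem~\ref{t:main} can be replaced by an absolute constant.
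\end{remark}

Section~\ref{s:facts} sets up the calculus of invariant tensors and proves a curvature inequality which is used twice
later. The almost invariant inner product is constructed in Section~\ref{s:Q}. In Section~\ref{s:phi}, we construct $\phi$
and prove Theorem~\ref{t:main}. Theorems~\ref{t:gap} and \ref{t:flow} are deduced in Section~\ref{s:appl}.

\section{Homogeneous spaces}
\label{s:facts}

We write $a \lesssim b$ if $a \le n^C b$ for an absolute constant $C$, and $O(b)$ for a quantity of norm $\lesssim b$. As
$n \ge 2$, this notation absorbs absolute constants.

Let $o$ be a point of a locally homogeneous space and $(V, \<\cdot,\cdot\ra)$ the tangent space at $o$. Let $\g$ be the Lie
algebra of germs of Killing fields at $o$, and $X \mapsto \bar X$ the evaluation map $\g \to V$. It is surjective, and its
kernel is the isotropy subalgebra $\h$. The Levi-Civita connection is encoded in a linear map $\Lambda: \g \to \so(V)$ such
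that, with the usual sign convention for the bracket,
\begin{equation}\label{eq:nomizu}
    \overline{[X,Y]} = \Lambda_X \bar Y - \Lambda_Y \bar X, \qquad
    R(\bar X, \bar Y) = [\Lambda_X, \Lambda_Y] - \Lambda_{[X,Y]}
\end{equation}
(see \cite[Chapter~X]{KN}). The map $X \mapsto (\bar X, \Lambda_X)$ is injective, so $N := \dim \g \le n^2$. We denote
$r=\|R\|$ and $R_{abcd}=\<R(e_a,e_b)e_c,e_d\ra$, where $\{e_i\}$ is an orthonormal basis for $V$. We fix an arbitrary number
$\rho > \|\ric\|$.

An inner product $Q$ on $\g$ is called \emph{invariant} if $\ad_X$ is skew-symmetric for all $X \in \h$. For $\tau>0$, put
$Q_\tau(Y,Y) = \tau \|\bar Y\|^2 + \|\Lambda_Y\|^2$. By \eqref{eq:nomizu},
$Q_\tau([X,Y],Y) = -\tau \<\Lambda_Y \bar X, \bar Y\ra - \<R(\bar X, \bar Y), \Lambda_Y\ra$. Hence
\begin{equation}\label{eq:Qtau}
    |Q_\tau([X,Y],Y)| \le \tfrac12 \bigl(\tau^{1/2} \|\bar X\| + \tau^{-1/2} \|R(\bar X, \cdot)\| \bigr) \, Q_\tau(Y,Y).
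\end{equation}
In particular, $Q_\tau$ is invariant. So $\h$ has an $\h$-invariant complement $\m$, which we identify with $V$.

A \emph{connection} on a Euclidean space $\cE$ is a linear map $K: \g \to \so(\cE)$ whose curvature
$R^K(X,Y)=[K_X,K_Y]-K_{[X,Y]}$ vanishes for $X \in \h$. An element $X \in \g$ acts on an $\cE$-valued tensor $T$ on $V$ by
$\Lambda_X$ in the arguments and by $K_X$ in the values. We call $T$ \emph{invariant} if $\h$ annihilates it, and then denote
the result of the action of $X$ by $\nabla_{\bar X}T$. By \eqref{eq:nomizu}, the tensor $\nabla T$ is again invariant, and
the Leibniz rule and the Ricci identity hold. For real-valued tensors $\nabla$ is the Levi-Civita derivative, so the Bianchi
identities are available; here they follow from \eqref{eq:nomizu} and the Jacobi identity. In index notation,
$\nabla_i T_j$ means $(\nabla_{e_i}T)(e_j)$.

The mean curvature vector $H=\sum_i \Lambda_{e_i}e_i$ satisfies $\<H, \bar X\ra = \Tr \ad_X$ and is invariant. For an
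invariant $\cE$-valued one-form $T$, put
\begin{equation}\label{eq:delta}
    \delta T = \sum\nolimits_i \nabla_i T_i + T(H) = \sum\nolimits_i K_{e_i} T_i .
\end{equation}
Thus \emph{$\delta T=0$ for every invariant real-valued one-form $T$}. This replaces integration by parts.

The following lemma on the modified Ricci tensor $\ric^*=\ric - \nabla H$ of Heber \cite{Heb} is standard.

\begin{lemma} \label{l:H}
The operator $\nabla H$ is symmetric, $\|\ric^*\| \le \rho$, and $\|H\|^2 \le \sqrt n \, \rho$.
\end{lemma}

\begin{proof}
Symmetry follows from $\Tr \ad_{[X,Y]}=0$ and implies $\nabla_H H=0$. The divergence of the last equation is
$\|\nabla H\|^2 + \ric(H,H)=0$. By the contracted Bianchi identity,
$0=\delta (\ric(H, \cdot)) = \<\ric, \nabla H\ra + \ric(H,H)$. So $\ric = \ric^* + \nabla H$ is an orthogonal decomposition.
Finally, $\delta H=0$ gives $\|H\|^2 = -\Tr \nabla H$.
\end{proof}

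For a positive semidefinite operator $W$ on $V$, denote $\cR(W)=\sum W_{ij} R_{iabc}R_{jabc}$. Note that $\cR(\id)=r^2$. The
next lemma bounds the curvature in the directions seen by an almost parallel one-form. It is based on the divergence-free
tensor behind the Gauss--Bonnet integrand \cite{Lan}.

\begin{lemma} \label{l:GB}
Let $Z$ be an invariant $\cE$-valued one-form. Put $W_{ij}=\<Z_i,Z_j\ra$ and
$\Omega_{abcd}=\<R^K(e_a,e_b)Z_c,Z_d\ra$. Then
\begin{equation*}
    \cR(W) \lesssim r \, \bigl(\rho \|Z\|^2 + \|\nabla Z\|^2 + \|\Omega\| \bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $P_{abcd}=R_{abcd} - \delta_{ad} \ric_{bc} + \delta_{ac} \ric_{bd} - \delta_{bc} \ric_{ad} + \delta_{bd} \ric_{ac}$.
This tensor is skew-symmetric in $a,b$, and $\|P\| \lesssim r$, $\|P-R\| \lesssim \rho$. The Bianchi identities give
$\sum_a \nabla_a R_{abcd} = \nabla_d \ric_{bc} - \nabla_c \ric_{bd}$ and $\sum_a \nabla_a \ric_{ab}=0$. Therefore
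$\sum_a \nabla_a P_{abcd}=0$. For the one-form $T_a=\sum P_{abcd} \<\nabla_b Z_c, Z_d\ra$ we get
\begin{equation*}
    0=\delta T = \sum P_{abcd} \bigl( \<\nabla_a \nabla_b Z_c, Z_d\ra + \<\nabla_b Z_c, \nabla_a Z_d\ra
    + H_a \<\nabla_b Z_c, Z_d\ra \bigr).
\end{equation*}
By the Ricci identity, the first of the three sums equals
\begin{equation*}
    \tfrac12 \sum P_{abcd} \Bigl(\Omega_{abcd} - \sum\nolimits_i R_{abci} W_{id}\Bigr)
    = -\tfrac12 \cR(W) + O(r \|\Omega\| + r \rho \|Z\|^2).
\end{equation*}
The other two are $O(r \|\nabla Z\|^2 + r \rho \|Z\|^2)$ by Lemma~\ref{l:H}.
\end{proof}

As $\rho > \|\ric\|$ is arbitrary, Theorem~\ref{t:main} amounts to the inequality $r \lesssim \rho$. We may assume that
$r \ge \rho$. After scaling the metric, \emph{we assume in Sections~\ref{s:Q} and \ref{s:phi} that}
\begin{equation}\label{eq:norm}
    \rho \, r = 1, \qquad \rho \le 1 \le r .
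\end{equation}
Since $r/\rho=r^2$, we have to prove that $r \lesssim 1$.

\section{Almost invariant inner products}
\label{s:Q}

Given an invariant inner product $Q$ on $\g$, write $\ad_X = K_X + S_X$, with $K_X$ skew-symmetric and $S_X$ symmetric.
Then $S_X$ depends only on $\bar X$, and the Jacobi identity reads
\begin{equation}\label{eq:KS}
    K_{[X,Y]} = [K_X,K_Y] + [S_X,S_Y], \qquad S_{[X,Y]} = [K_X,S_Y] - [K_Y,S_X].
\end{equation}
So $K$ is a connection on $(\g,Q)$ with curvature $-[S_X,S_Y]$. It induces a connection on the space of symmetric operators.
The one-form $S$ with values in this space is invariant, and $\nabla_i S_j = \nabla_j S_i$.

For an invariant positive semidefinite operator $W$ on $V$, define
\begin{equation*}
    E_W(Q) = \sum\nolimits_{i,j} W_{ij} \Tr (S_i S_j), \qquad
    m_W(Q) = \delta (S \circ W) = \sum\nolimits_{i,j} W_{ij} [K_{e_i}, S_j].
\end{equation*}
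We omit the subscript when $W=\id$. As
\begin{equation}\label{eq:killing}
    \|S_X\|^2 + \|K_X\|^2 = \|\ad_X\|^2, \qquad \|S_X\|^2 - \|K_X\|^2 = \Tr \ad_X^2,
\end{equation}
the function $2E$ differs by a constant from $\sum_i \|\ad_{e_i}\|_Q^2$, the squared norm of the bracket $\m \times \g \to \g$.

\begin{definition} \label{d:ai}
An invariant inner product $Q$ on $\g$ is \emph{almost invariant} if $E(Q) \lesssim 1$.
\end{definition}

\begin{proposition} \label{p:Q}
Under the normalization \eqref{eq:norm}, the algebra $\g$ has an almost invariant inner product.
\end{proposition}

We need to know that an almost critical point of $E_W$ is almost a minimum. This resembles the convexity
argument in the proof of \cite[Theorem~3]{Nik}; see \cite{BFG} for general estimates of this kind.

\begin{lemma} \label{l:margin}
For any two invariant inner products, $E_W(Q) \le E_W(\tilde Q) + N^{3/2} \|m_W(Q)\|$.
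\end{lemma}

\begin{proof}
Choose a $Q$-orthonormal basis $\{u_p\}$ for $\g$ which is $\tilde Q$-orthogonal, with $\tilde Q(u_p,u_p)=e^{\al_p}$. Let
$B_i$ be the matrix of $\ad_{W^{1/2}e_i}$ in this basis, and let $b_{pq}=\sum_i (B_i)_{pq}^2$. By \eqref{eq:killing} and the
equation $2m_W(Q)=\sum_i [B_i,B_i^t]$,
\begin{equation*}
    2 \bigl(E_W(\tilde Q) - E_W(Q)\bigr) = \sum\nolimits_{p,q} b_{pq} (e^{\al_p-\al_q}-1), \qquad
    \sum\nolimits_q (b_{pq}-b_{qp}) = 2 (m_W)_{pp}.
\end{equation*}
Regard the $b_{pq}$ as weights on the edges of a directed graph. Subtract positive multiples of directed cycles, keeping the
weights nonnegative, until no cycle is left. This preserves the second equation. Each subtracted cycle contributes a
nonnegative amount to the first sum, as $e^x-1 \ge x$.

Now order the vertices so that all the remaining edges go forward. By the second equation, the total weight crossing the cut
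between two consecutive vertices is at most $2 \sqrt N \|m_W\|$. Every edge crosses such a cut, so the remaining weights sum
to at most $2N^{3/2}\|m_W\|$. The claim follows, as $e^x-1 \ge -1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
The invariant inner products form a complete totally geodesic submanifold of the symmetric space of all inner products on
$\g$. Its geodesics are $Q(e^{2sA}\cdot,\cdot)$, where $A$ is symmetric and commutes with $\ad_\h$. The derivative of $E$
along such a geodesic at $s=0$ is $2 \Tr (A m)$, and $m$ itself commutes with $\ad_\h$. A nonnegative smooth function on a
complete manifold has points with arbitrarily small gradient. So we can choose $Q$ with $\|m\| \le \rho$. We show that
$E=E(Q) \lesssim 1$, and may assume that $E \ge 1$.

Put $W_{ij}=\Tr(S_iS_j)$, so that $\Tr W=E$. We first derive the algebraic counterpart of the Bochner formula for harmonic
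metrics \cite{ES, Cor}. The Ricci identity and \eqref{eq:delta} give
\begin{equation*}
    \sum\nolimits_i (\nabla_i \nabla_j S_i + H_i \nabla_j S_i)
    = \nabla_j m + S(\ric^* e_j) - \sum\nolimits_i [[S_i,S_j],S_i].
\end{equation*}
Apply $\delta$ to the real one-forms $T_i=\sum_j \<\nabla_j S_i, S_j\ra$ and $T'_i=\<m,S_i\ra$. The second gives
$\<\nabla m, S\ra = -\|m\|^2$, and the first then gives
\begin{equation*}
    \|\nabla S\|^2 + \sum\nolimits_{i,j} \|[S_i,S_j]\|^2 = \|m\|^2 - \<\ric^*, W\ra \le 2 \rho E .
\end{equation*}

Now use Lemma~\ref{l:GB} with $Z=S$. Here $\Omega_{abcd}=-\Tr([S_a,S_b][S_c,S_d])$, so $\|\Omega\| \le 2\rho E$. It follows
that $\cR(W) \lesssim r \rho E = E$. By \eqref{eq:Qtau} with $\tau=1$,
\begin{equation*}
    E_W(Q_1) \lesssim \Tr W + \cR(W) \lesssim E.
\end{equation*}
By the Leibniz rule and Lemma~\ref{l:H},
$\|m_W(Q)\| = \|\delta(S \circ W)\| \lesssim E \|\nabla S\| + E^{3/2} \|H\| \lesssim E^{3/2}$. Therefore
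Lemma~\ref{l:margin}, with $W$ held fixed and $\tilde Q=Q_1$, gives
\begin{equation*}
    n^{-1} E^2 \le \|W\|^2 = E_W(Q) \lesssim E + E^{3/2}.
\end{equation*}
Hence $E \lesssim 1$.
\end{proof}

\section{A trace identity. Proof of Theorem~\ref{t:main}}
\label{s:phi}

In this section, we first attach to any almost invariant inner product a quantity $\cM$ which bounds the curvature, and
estimate $\cM$ by a trace identity. We then improve the inner product, and use the improved one to prove
Theorem~\ref{t:main}.

Let $Q$ be almost invariant, and let $\m$ be the $Q$-orthogonal complement to $\h$. Choose the orthonormal basis $\{e_i\}$ for
$\m = V$ so that
\begin{equation*}
    Q(e_i,e_j)=x_i^{-1} \delta_{ij}, \qquad x_1 \ge \dots \ge x_n > 0.
\end{equation*}
The span of the $e_i$'s with a given value of $x_i$ is $\h$-invariant. So the vectors $Z_i=\sqrt{x_i} \, e_i$ define an
invariant $\g$-valued one-form $Z$, which is an isometry from $V$ to $(\m,Q)$. Let $\{U_\al\}$ be a $Q$-orthonormal basis for
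$\h$, and put
\begin{equation*}
    c_{ab}^c=\<\overline{[e_a,e_b]},e_c\ra, \qquad \chi_i = \sum\nolimits_\al \|[e_i,U_\al]\|_Q^2 .
\end{equation*}

As $S=O(1)$, the number $Q([e_a,Z_b],Z_c)=c_{ab}^c \sqrt{x_b/x_c}$ is skew-symmetric in $b,c$ up to $O(1)$. In particular, all
the $c_{ab}^c$ with a repeated index are $O(1)$. For a triple $i<j<k$, we use the notation
\begin{equation*}
    y=x_j/x_i, \qquad z=x_k/x_i, \qquad t=c_{jk}^i, \qquad D_{ijk}=t^2 \bigl((1-y)^2+z\bigr).
\end{equation*}
Then $0 < z \le y \le 1$, and the same skew-symmetry gives
\begin{equation}\label{eq:triple}
    \la_1:=c_{jk}^i=t, \qquad \la_2:=c_{ki}^j=yt+O(\sqrt y), \qquad \la_3:=c_{ij}^k=zt+O(\sqrt z).
\end{equation}
Finally, let $\cM=1+\sum_{i<j<k} D_{ijk} + \sum_i \chi_i$. The constant $t$ can be large with $D_{ijk}$ bounded, if $y$ is close
to $1$ and $z$ is close to $0$. In this way $\cM$ allows for algebraic collapse.

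\begin{lemma} \label{l:M}
We have $\|\nabla Z\|^2 \lesssim \cM$ and $r \lesssim \cM$.
\end{lemma}

\begin{proof}
The $\h$-component of $\nabla_a Z_b=K_{e_a}Z_b - Z(\Lambda_{e_a}e_b)$ is $O(1+\sqrt{\chi_a})$. By \eqref{eq:nomizu}, its
component along $Z_c$ is
\begin{equation*}
    \theta_{abc} = c_{ab}^c \sqrt{x_b/x_c} - \tfrac12 (c_{ab}^c - c_{bc}^a + c_{ca}^b) + O(1).
\end{equation*}
It is skew-symmetric in $b,c$, and is $O(1)$ if an index is repeated. For $i<j<k$, by \eqref{eq:triple} the numbers
$2\theta_{kji}$, $2\theta_{jki}$ and $2\theta_{ikj}$ are, up to $O(1)$,
\begin{equation*}
    \bigl((1-\sqrt y)^2-z\bigr) t, \qquad \bigl(2\sqrt z-(1-y)-z\bigr)t, \qquad -\bigl(2\sqrt{yz}+(1-y)-z\bigr)t .
\end{equation*}
Each of these is $O(\sqrt{D_{ijk}})$, which proves the first claim. The second follows from Lemma~\ref{l:GB}, as $W=\id$ and
$\Omega=O(1)$ by \eqref{eq:KS}.
\end{proof}

We now trace $\ric^*$ against an operator $\phi=\diag(\phi_1, \dots, \phi_n)$. Condition (ii) below takes the place of the
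relation $\phi_i=\phi_j+\phi_k$ satisfied by a derivation. When the group is compact and $Q$ is bi-invariant, the positivity
behind the lemma is that of the Ricci curvature in the direction $e_1$, which was used in \cite{Boh}.

\begin{lemma} \label{l:trace}
Let $0 < w_i \le \phi_i \le F$ for all $i$. Suppose that
\begin{enumerate}[\rm (i)]
    \item $\frac12 w_i (1-y) \le \phi_i-\phi_j \le \phi_i (1-y)$ for all $i<j$, where $y=x_j/x_i$;
    \item $(\phi_i-\phi_j)(1+y) \ge \frac32 \phi_k (1-y)$ for every triple $i<j<k$ with $|t|>8$.
\end{enumerate}
Then $\sum_{i<j<k} w_i D_{ijk} + \sum_i w_i \chi_i \lesssim F$.
\end{lemma}

\begin{proof}
By \eqref{eq:nomizu}, $\<\nabla_{e_a}H,e_a\ra=-\<\overline{[H,e_a]},e_a\ra$. So the formula for the Ricci curvature
\cite[7.38]{Bes} reads
\begin{equation*}
    2\ric^*(e_a,e_a) = -\Tr \ad_{e_a}^2 - \sum\nolimits_{b,c} (c_{ab}^c)^2 + \tfrac12 \sum\nolimits_{b,c} (c_{bc}^a)^2 .
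\end{equation*}
The operator $\ad_{e_a}$ maps $\h$ to $\m$. Its block $\m \to \h$ is minus the transpose of its block $\h \to \m$, up to
$O(1)$. Hence $\Tr \ad_{e_a}^2 = \sum_{b,c} c_{ab}^c c_{ac}^b - 2\chi_a + O(\sqrt{\chi_a})$, and
\begin{equation*}
    2\ric^*(e_a,e_a) \ge \chi_a + \tfrac12 \sum\nolimits_{b,c} \bigl((c_{bc}^a)^2 - (c_{ab}^c+c_{ac}^b)^2\bigr) - O(1).
\end{equation*}
The terms with a repeated index are $O(1)$. Grouping the others by triples we obtain
\begin{equation}\label{eq:trace}
    2 \Tr (\ric^* \phi) \ge \sum\nolimits_i \phi_i \chi_i
    + \sum\nolimits_{i<j<k} (\phi_i s_1 + \phi_j s_2 + \phi_k s_3) - O(F),
\end{equation}
where $s_1=\la_1^2-(\la_2-\la_3)^2$, and $s_2, s_3$ are its cyclic permutations. (These are twice the principal Ricci
curvatures in Milnor's three-dimensional formula \cite{Mil}.) The left-hand side is $O(F)$ by Lemma~\ref{l:H} and
\eqref{eq:norm}.

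For a triple with $|t| \le 8$, both its term in \eqref{eq:trace} and $w_iD_{ijk}$ are $O(F)$. For any other triple, put
$G=(\phi_i-\phi_j)(1-y^2)t^2$. By \eqref{eq:triple}, $s_1 \ge (1-y^2)t^2-O(|t|+1)$, and by (i),
$(\phi_i-\phi_j)|t| \le \sqrt{FG}$. This gives the first of the following inequalities; the other two follow directly from
\eqref{eq:triple}:
\begin{align*}
    (\phi_i-\phi_j) s_1 &\ge \tfrac{9}{10} G - O(F), \\
    s_1+s_2 = 2\la_3(\la_1+\la_2-\la_3) &\ge 2zt^2-O(\sqrt z \, |t|+1) \ge zt^2-O(1), \\
    s_3 \ge -(\la_1-\la_2)^2 &\ge -\tfrac65 (1-y)^2t^2-O(1).
\end{align*}
By (ii), $\frac65 \phi_k (1-y)^2t^2 \le \frac45 G$. Therefore
\begin{equation*}
    \phi_i s_1 + \phi_j s_2 + \phi_k s_3 = (\phi_i-\phi_j)s_1+\phi_j(s_1+s_2)+\phi_k s_3
    \ge \tfrac1{10} G + \phi_j zt^2 - O(F).
\end{equation*}
By (i), $G \ge \frac12 w_i (1-y)^2t^2$ and $\phi_j \ge y w_i$. If $y \ge \frac12$, then $\phi_j z \ge \frac12 w_i z$. Otherwise,
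$z \le 2(1-y)^2$. In both cases the right-hand side is at least $\frac1{60} w_i D_{ijk}-O(F)$, and the claim follows from
\eqref{eq:trace}.
\end{proof}

A first application of Lemma~\ref{l:trace} already proves the Gap Theorem, with an exponential constant.

\begin{lemma} \label{l:exp}
We have $r \lesssim 3^n$. Moreover, for any almost invariant inner product,
$Q_r(X,X) \lesssim 3^n \|\bar X\|^2 + \|K_X\|^2$ for all $X \in \g$.
\end{lemma}

\begin{proof}
Take $w_i=1$, $\phi_n=1$, and $\phi_i=\phi_{i+1} \min(x_i/x_{i+1},3)$. For $i<j$ we have
$\min(y^{-1},3) \le \phi_i/\phi_j \le y^{-1}$. This implies (i). It also implies
$(\phi_i-\phi_j)(1+y) \ge 2\phi_j(1-y)$, and hence (ii). So $\cM \lesssim 3^n$. Both claims now follow from Lemma~\ref{l:M},
since $Z \Lambda_X = K_X Z - \nabla_{\bar X} Z$ and $Z$ is an isometric embedding.
\end{proof}

To replace exponential weights by logarithmic ones, we need an inner product whose own structural constants are bounded.
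The Jacobi identity provides it.

\begin{lemma} \label{l:good}
There exist almost invariant inner products $Q'$ and $Q$ with the following properties. Here $K'_X$ is the
$Q'$-skew-symmetric part of $\ad_X$, its norm is taken relative to $Q'$, and $x_1$ refers to $Q$.
\begin{enumerate}[\rm (a)]
    \item $\|[X,Y]\|_Q \le 2 \|X\|_Q \|Y\|_Q$.
    \item $\log x_1 \lesssim 1$.
    \item $Q(X,Y)=\<K'_X,K'_Y\ra + q(X,Y)$, where $0 \le q(X,X) \le \frac1{12N} Q(X,X) + O(\|\bar X\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q^0$ be given by Proposition~\ref{p:Q}. Choose a $Q_r$-orthonormal basis $\{u_p\}$ which is $Q^0$-orthogonal, with
$Q^0(u_p,u_p)=e^{2\al_p}$ and $\al_1 \ge \dots \ge \al_N$. Let $Q'$ be diagonal in this basis, with $Q'(u_p,u_p)=e^{2\al'_p}$,
where
\begin{equation*}
    \al'_p-\al'_{p+1}=\min(\al_p-\al_{p+1}, \log r).
\end{equation*}
The number $\al'_1$ will be fixed below. As $\al'_p$ depends only on the value of $\al_p$, the inner product $Q'$ is invariant.

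Let $B$ be the matrix of $\ad_{X}$, where $\|\bar X\|=1$. For $p<l$, put $d=\al_p-\al_l$, $d'=\al'_p-\al'_l$, and
$h(s)=B_{pl}e^s+B_{lp}e^{-s}$. In the normalized bases, the $(p,l)$-entries of $2S_X$ for $Q_r$, $Q'$ and $Q^0$ are $h(0)$,
$h(d')$ and $h(d)$. We have $h(d)=O(1)$, and $h(0)=O(\sqrt r)$ by \eqref{eq:Qtau}. Either $d'=d$, or $\log r \le d' < d$. In the
second case,
\begin{equation*}
    |h(d')| = \Bigl| \frac{\sinh(d-d')}{\sinh d} h(0) + \frac{\sinh d'}{\sinh d} h(d) \Bigr|
    \le e^{-d'}|h(0)|+|h(d)| \lesssim 1.
\end{equation*}
The diagonal entries of $S_X$ for $Q'$ are the same as for $Q^0$. So $Q'$ is almost invariant.

The operators $K'_X$ do not depend on $\al'_1$. By Lemma~\ref{l:exp}, we can choose $\al'_1$ with $e^{-2\al'_1} \lesssim 3^n$ so
that
\begin{equation}\label{eq:small}
    Q'(X,X) \le e^{2\al'_1} Q_r(X,X) \le \tfrac1{12N} \bigl(\|\bar X\|^2+\|K'_X\|^2\bigr).
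\end{equation}
Define $Q(X,X)=\|\ad_X\|_{Q'}^2+Q'(X,X)$. With $S'_X=\ad_X-K'_X$, we have
\begin{equation*}
    Q([X,Y],Y)=\<[S'_X,\ad_Y],\ad_Y\ra_{Q'}+Q'(S'_XY,Y),
\end{equation*}
so $Q$ is almost invariant. Property (a) follows from $\ad_{[X,Y]}=[\ad_X,\ad_Y]$, and (c) follows from \eqref{eq:killing} and
\eqref{eq:small}. Finally, $Q(X,X) \ge Q'(X,X) \ge e^{2\al'_1} r^{-2N} \|\bar X\|^2$. As $r \lesssim 3^n$, this proves (b).
\end{proof}

The trace identity loses its force in the directions where $x_i$ is very small. There we use the following inequality. It
prevents almost commuting skew-symmetric matrices from spanning a small copy of $\so(3)$.

\begin{lemma} \label{l:comm}
For any real skew-symmetric $N \times N$ matrices $A_1,A_2,A_3$,
\begin{equation*}
    \bigl(\Tr (A_1[A_2,A_3])\bigr)^2 \le 8N^{5/2} \, \|[A_1,A_2]\| \, \|[A_2,A_3]\| \, \|[A_3,A_1]\| .
\end{equation*}
\end{lemma}

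\begin{proof}
In a unitary basis, $A_3=\sqrt{-1} \diag(a_1, \dots, a_N)$. Given $\tau>0$, split the real numbers $a_p$ into clusters by
cutting at all the gaps longer than $\tau$. Let $a'_p$ be the least element of the cluster of $a_p$, and let
$T=\sqrt{-1} \diag(a'_p)$. Then $0 \le a_p-a'_p \le N\tau$ and $|a'_p-a'_l| \le 2N|a_p-a_l|$. Hence
$\|A_3-T\| \le N^{3/2}\tau$ and $\|[T,A_1]\| \le 2N \|[A_3,A_1]\|$.

Let $A'_2$ be the part of $A_2$ formed by the entries joining different clusters. Then $A_2-A_2'$ commutes with $T$, and
$\|A'_2\| \le \tau^{-1}\|[A_2,A_3]\|$. So
\begin{align*}
    |\Tr (A_1[A_2,A_3])| &= |\Tr([A_1,A_2](A_3-T)) + \Tr([T,A_1]A'_2)| \\
    &\le N^{3/2} \tau \, \|[A_1,A_2]\| + 2N\tau^{-1} \|[A_3,A_1]\| \, \|[A_2,A_3]\|.
\end{align*}
It remains to take the infimum over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We work with the inner product $Q$ of Lemma~\ref{l:good}. By Lemma~\ref{l:M}, it suffices to show that $\cM \lesssim 1$.

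1. \emph{The operator $\phi$.} Put $w_i=\min(x_i,1)^{3/4}$ and $\phi_i=f(x_i)$, where
\begin{equation*}
    f(x)=x^{3/4} \quad \text{for } x \le 1, \qquad f(x)=\bigl(1+\tfrac38 \log x\bigr)^2 \quad \text{for } x \ge 1 .
\end{equation*}
The function $f$ is increasing, concave and continuously differentiable for $x>0$. It satisfies $f(0)=0$ and
$xf'(x) \ge \frac34 \min(x,1)^{3/4}$. This implies condition (i) of Lemma~\ref{l:trace}.

To check (ii), note that $\psi(s)=f(e^s)$ is convex and $\log \psi$ is concave. For a triple $i<j<k$, put $u=-\log y$ and
$s=\log x_k$. By convexity, $\phi_i-\phi_j \ge \psi(s+u)-\psi(s)$. If $s \le 0$, then
\begin{equation*}
    \frac{\psi(s+u)}{\psi(s)} \ge \frac{\psi(u)}{\psi(0)} \ge 1+\frac34 u \ge 1+\frac32 \cdot \frac{1-y}{1+y},
\end{equation*}
which gives (ii). Let $s>0$ and $|t|>8$. By Lemma~\ref{l:good}(a), $t^2 y x_k = Q([Z_j,Z_k],Z_i)^2 \le 4$. So
$u \ge s+\log 16 \ge s+\frac83$. Then $\psi(s+u) \ge 4\psi(s)$, which again gives (ii).

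By Lemma~\ref{l:good}(b), $\phi_i \lesssim 1$ for all $i$. Therefore Lemma~\ref{l:trace} gives
\begin{equation}\label{eq:weighted}
    D_{ijk} \lesssim w_i^{-1}, \qquad \chi_i \lesssim w_i^{-1}.
\end{equation}

2. \emph{Short directions almost commute.} Let $\eta \in (0,1]$ be such that no $x_i$ lies in $(\eta, \frac{n+2}{n+1}\eta]$. We
will choose $\eta$ in step 4; the implied constants until then do not depend on it. Call an index $i$ \emph{short} if
$x_i \le \eta$. Let $\beta$ be the largest of $1$ and the numbers $\|[e_j,e_k]\|_Q$ with $j,k$ short. We claim that for short $j,k$,
\begin{equation}\label{eq:short}
    \sqrt{x_j \chi_j} \lesssim \eta^{1/8}, \qquad \|[Z_j,Z_k]\|_Q \lesssim \eta^{1/8}, \qquad
    \sqrt{\chi_j} \lesssim 1+\sqrt{x_j} \, \beta .
\end{equation}

The first inequality is immediate from \eqref{eq:weighted}. For the second, note that for any triple $i<j<k$, the number
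$Q([Z_j,Z_k],Z_i)$ and its cyclic permutations equal $t\sqrt{z x_j}+O(\sqrt{x_j})$. If two indices of the triple are short, then
the middle index $j$ is short, and $t^2 z x_j \le D_{ijk} x_j \lesssim x_j/w_j \le \eta^{1/4}$. This bounds the components of a
bracket of two short vectors along a third vector. The components of $[Z_j,Z_k]$ along $Z_j$ and $Z_k$ are $O(\sqrt \eta)$, and
those along $\h$ are $O(\sqrt{x_j\chi_j}+\sqrt{x_j})$. For the third inequality, $[e_j,U_\al]$ is a combination of the $Z_l$'s with
$x_l=x_j$, and $Q([e_j,U_\al],Z_l)=-Q(U_\al,[e_j,Z_l])+O(1)$.

3. \emph{An inequality for $\beta$.} Let $j<k$ be short and $Y=[e_j,e_k]$. We estimate $Q(Y,X)$ for each vector $X$ of the
$Q$-orthonormal basis $\{Z_i, U_\al\}$.

Suppose first that $X=Z_i$, where either $i$ is not short, or $x_i>\max(2x_j,\eta/\beta)$. Then $i<j$, $1-y \ge \frac1{n+2}$ and
$x_i \ge \eta/\beta$. By \eqref{eq:weighted},
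\begin{equation}\label{eq:far}
    Q(Y,Z_i)^2 = t^2/x_i \lesssim (w_ix_i)^{-1} \le (\beta/\eta)^{7/4}.
\end{equation}

For all the other basis vectors, $\|\bar X\|^2 \le \eta$. By Lemma~\ref{l:good}(c) and \eqref{eq:KS},
\begin{equation*}
    Q(Y,X)=\<[K'_{e_j},K'_{e_k}],K'_X\ra+q(Y,X)+O(1), \qquad q(Y,X)^2 \le \beta^2 \bigl(\tfrac1{12N}+O(\eta)\bigr).
\end{equation*}
Put $\kappa_l=\|[K'_{e_l},K'_X]\|$ for $l=j,k$. By the same two facts, $\|[K'_{e_j},K'_{e_k}]\| \lesssim \beta$ and
$\kappa_l \le \|[e_l,X]\|_Q+O(\|\bar X\|)$. So Lemma~\ref{l:comm} gives
\begin{equation}\label{eq:near}
    Q(Y,X)^2 \le \tfrac1{4N}\beta^2+O(1+\eta\beta^2+\beta\kappa_j\kappa_k).
\end{equation}
There are three cases.
\begin{itemize}
    \item $X=Z_i$ with $x_i \le \eta/\beta$. Then $\kappa_j, \kappa_k \lesssim \sqrt{x_i} \, \beta$, so
    $\kappa_j\kappa_k \lesssim \eta\beta$.
    \item $X=Z_i$ with $i$ short and $x_i \le 2x_j$. Then $\kappa_k \lesssim \sqrt{x_i} \, \beta$, and
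    $\kappa_j \lesssim \eta^{1/8}/\sqrt{x_j}$ by \eqref{eq:short}. So $\kappa_j\kappa_k \lesssim \eta^{1/8}\beta$.
    \item $X=U_\al$. By \eqref{eq:short} and since $x_k \le x_j$,
    $\kappa_j\kappa_k \le \sqrt{\chi_j\chi_k} \lesssim \sqrt{\chi_j} \, (1+\sqrt{x_j} \, \beta) \lesssim 1+\eta^{1/8}\beta$.
\end{itemize}
Sum \eqref{eq:far} and \eqref{eq:near} over the $N$ basis vectors and take the maximum over $j,k$. For an absolute constant
$C_0 \ge 0$, we obtain
\begin{equation}\label{eq:beta}
    \beta^2 \le \tfrac14\beta^2+n^{C_0}\bigl(\eta^{1/8}\beta^2+(\beta/\eta)^{7/4}\bigr).
\end{equation}
This also holds trivially when $\beta=1$.

4. \emph{The choice of $\eta$.} Let $\eta_0=(4n^{C_0})^{-8}$. The segment $[\frac13\eta_0,\eta_0]$ contains $n+1$ disjoint intervals
of the form $(\eta,\frac{n+2}{n+1}\eta]$. One of them contains no $x_i$, and we take the corresponding $\eta$. Then
$\eta^{-1} \lesssim 1$, and \eqref{eq:beta} gives $\beta^2 \lesssim \beta^{7/4}$. Hence $\beta \lesssim 1$.

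If $i$ is not short, then $D_{ijk}, \chi_i \lesssim \eta^{-3/4} \lesssim 1$ by \eqref{eq:weighted}. If $i$ is short, then so are
all larger indices. In that case $D_{ijk} \le 2t^2 \le 2x_i\beta^2 \lesssim 1$, and $\chi_i \lesssim 1$ by \eqref{eq:short}. Thus
$\cM \lesssim 1$.
\end{proof}

\section{Applications of Theorem~\ref{t:main}}
\label{s:appl}

In this section, we drop the normalization \eqref{eq:norm} and prove the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Let $\ric_0$ be the traceless part of $\ric$. The orthogonal decomposition of the curvature tensor gives
$\|R\|^2-\|\Weyl\|^2=\frac{4}{n-2}\|\ric_0\|^2+\frac{2}{n(n-1)}\scal^2$. This number lies between $\frac2{n-1}\|\ric\|^2$ and
$\frac4{n-2}\|\ric\|^2$. So on a nonflat space,
\begin{equation*}
    \frac{1}{n-1} \, \frac{\|\ric\|^2}{\|R\|^2} \le 1-\frac{\|\Weyl\|}{\|R\|} \le \frac{4}{n-2} \, \frac{\|\ric\|^2}{\|R\|^2}.
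\end{equation*}
The lower bound for $\ve(n)$ follows from Theorem~\ref{t:main}. For the upper bound take $S^2 \times \br^{n-2}$, on which
$\|R\|^2=2\|\ric\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
As in \cite{BLS}, the estimate is a consequence of the gap inequality. Let $r(t)=\|R(g(t))\|$, and assume that $r(b)>0$. By
homogeneity, Hamilton's evolution equations \cite{Ham} give $\scal'=2\|\ric\|^2$ and $(r^2)' \le 2Ar^3$, where
$1 \le A \lesssim 1$. Put $\tau=(A \, r(b))^{-1}$.

If $b-a \le \tau$, then $r(b) \le (b-a)^{-1}$. Otherwise, $r(t) \ge \frac12 r(b)$ on $[b-\tau,b]$, and Theorem~\ref{t:main} gives
\begin{equation*}
    r(b) = A \tau \, r(b)^2 \lesssim \int_{b-\tau}^b 2\|\ric\|^2 \, dt \le \scal(g(b))-\scal(g(a)).
\end{equation*}

If the flow exists for all $t>0$, the inequality $\scal' \ge \frac2n \scal^2$ implies $-\frac{n}{2t} \le \scal(g(t)) \le 0$. The
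second claim then follows from the first one on the interval $[\frac12 t,t]$.
\end{proof}

\begin{thebibliography}{BFG}

\bibitem[AK]{AK}
Alekseevskii D.V., Kimel'fel'd B.N.,
\emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature},
Funct. Anal. Appl., \textbf{9} (1975), 97 -- 102.

\bibitem[Bes]{Bes}
Besse A.L.,
\emph{Einstein manifolds},
Springer-Verlag, Berlin, 1987.

\bibitem[B\"oh]{Boh}
B\"ohm C.,
\emph{On the long time behavior of homogeneous Ricci flows},
Comment. Math. Helv., \textbf{90} (2015), 543 -- 571.

\bibitem[BL]{BL}
B\"ohm C., Lafuente R.A.,
\emph{Immortal homogeneous Ricci flows},
Invent. Math., \textbf{212} (2018), 461 -- 529. arXiv:1701.00628.

\bibitem[BLS]{BLS}
B\"ohm C., Lafuente R.A., Simon M.,
\emph{Optimal curvature estimates for homogeneous Ricci flows},
Int. Math. Res. Not. (2019), 4431 -- 4468. arXiv:1604.02625.

\bibitem[BFG]{BFG}
B\"urgisser P., Franks C., Garg A., Oliveira R., Walter M., Wigderson A.,
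\emph{Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and
polytopes},
Proc. 60th IEEE Symposium on Foundations of Computer Science, 2019, 845 -- 861.

\bibitem[Cor]{Cor}
Corlette K.,
\emph{Flat $G$-bundles with canonical metrics},
J. Differential Geom., \textbf{28} (1988), 361 -- 382.

\bibitem[DM]{DM}
Dotti Miatello I.,
\emph{Ricci curvature of left-invariant metrics on solvable unimodular Lie groups},
Math. Z., \textbf{180} (1982), 257 -- 263.

\bibitem[ES]{ES}
Eells J., Sampson J.H.,
\emph{Harmonic mappings of Riemannian manifolds},
Amer. J. Math., \textbf{86} (1964), 109 -- 160.

\bibitem[Ham]{Ham}
Hamilton R.S.,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom., \textbf{17} (1982), 255 -- 306.

\bibitem[Heb]{Heb}
Heber J.,
\emph{Noncompact homogeneous Einstein spaces},
Invent. Math., \textbf{133} (1998), 279 -- 352.

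\bibitem[KN]{KN}
Kobayashi S., Nomizu K.,
\emph{Foundations of differential geometry, Vol. II},
Interscience, New York, 1969.

\bibitem[Lan]{Lan}
Lanczos C.,
\emph{A remarkable property of the Riemann--Christoffel tensor in four dimensions},
Ann. of Math. (2), \textbf{39} (1938), 842 -- 850.

\bibitem[Lau]{Lau}
Lauret J.,
\emph{Einstein solvmanifolds are standard},
Ann. of Math. (2), \textbf{172} (2010), 1859 -- 1877.

\bibitem[Mil]{Mil}
Milnor J.,
\emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math., \textbf{21} (1976), 293 -- 329.

\bibitem[Nik]{Nik}
Nikolayevsky Y.,
\emph{Einstein solvmanifolds and the pre-Einstein derivation},
Trans. Amer. Math. Soc., \textbf{363} (2011), 3935 -- 3958.

\bibitem[Spi]{Spi}
Spiro A.,
\emph{A remark on locally homogeneous Riemannian spaces},
Results Math., \textbf{24} (1993), 318 -- 325.

\end{thebibliography}

\end{document}
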